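\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}_{g,\ell}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Cyclic covers without the Lindel\"of bound]{Traces and one-level density for cyclic covers without the Lindel\"of bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucur, Costa, David, Guerreiro and Lowry-Duda determined the average of $\Tr\Theta_C^n$, and the one-level density, for cyclic $\ell$-covers $C$ of the projective line over a fixed finite field as the genus $g$ grows. We give a short proof of their theorem whose only deep ingredient is Weil's Riemann hypothesis. For covers with few ramified places we apply Weil's bound once per place. The other covers are so rare that the trivial bound $|\Tr\Theta_C^n|\le 2g$ disposes of them. No Lindel\"of bound, Tauberian theorem or contour integral is used, and both the range of $n$ and the error term improve slightly.
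\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a smooth, projective, geometrically connected curve $C$ of genus $g$ over $\F_q$. By Weil's theorem~\cite{Weil}, the numerator of its zeta function is $\det(1-u\sqrt q\,\Theta_C)$ for a conjugacy class $\Theta_C$ in $\USp(2g)$, the Frobenius class. Thus, for $n\ge1$,
\begin{equation}\label{eq:points}
  \#C(\F_{q^n})=q^n+1-q^{n/2}\Tr\Theta_C^n,
  \qquad |\Tr\Theta_C^n|\le 2g .
\end{equation}
These traces govern the low-lying zeros. If $f$ is an even Schwartz function and $U\in\U(2g)$ has eigenvalues $e^{i\theta_j}$, the one-level density is
\begin{equation}\label{eq:W}
  W_f(U):=\sum_{j=1}^{2g}\sum_{k\in\mathbb Z}
  f\Bigl(2g\Bigl(\frac{\theta_j}{2\pi}-k\Bigr)\Bigr)
  =\hat f(0)+\frac1g\sum_{n\ge1}\hat f\Bigl(\frac n{2g}\Bigr)\operatorname{Re}\Tr U^n ,
\end{equation}
the second equality being Poisson summation.

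When $q\to\infty$, the equidistribution theorems of Katz and Sarnak~\cite{KS} turn averages of such quantities over many families into matrix integrals. For fixed $q$ and $g\to\infty$, the average of $\Tr\Theta_C^n$ was found for hyperelliptic curves by Rudnick~\cite{Rud} and Chinis~\cite{Chi}. Bucur, Costa, David, Guerreiro and Lowry-Duda~\cite{BCDGL} then treated the family $\cH$ of cyclic $\ell$-covers of $\PP^1$ of genus $g$, where $\ell$ is an odd prime and $q\equiv1\bmod\ell$. As in their paper, $\langle\,\cdot\,\rangle_{\cH}$ is the uniform average over the cyclic extensions of $\F_q(X)$ of degree $\ell$ and genus $g$. We give a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\ell$ be an odd prime, let $q\equiv 1\bmod \ell$, and let $g\to\infty$ through values for which $d=\frac{2g}{\ell-1}+2$ is an integer. There is a constant $A=A(q,\ell)$ such that, uniformly for $6\log_q g<n\le d-A(\log d)^2$,
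\[
  \langle\Tr\Theta_C^n\rangle_{\cH}=\int_{\U(2g)}\Tr U^n\dd U+O\Bigl(\frac1g\Bigr).
\]
If $f$ is an even Schwartz function and $\supp\hat f\subset\bigl(-\frac1{\ell-1},\frac1{\ell-1}\bigr)$, then
\begin{align*}
  \langle W_f(\Theta_C)\rangle_{\cH}
  ={}&\int_{\U(2g)}W_f(U)\dd U\\
  &-\hat f(0)\frac{\ell-1}{g}\sum_v
  \frac{\deg v}{(1+(\ell-1)q^{-\deg v})(q^{\ell\deg v/2}-1)}
  +O\Bigl(\frac1{g^2}\Bigr),
\end{align*}
with $v$ running through all places of $\F_q(X)$.
\end{theorem}

This contains \cite[Theorem 1.3]{BCDGL}, where the range is $6\log_q g<n<(1-\varepsilon)d$ and the last error term is $O(g^{-2+\varepsilon})$.

The proof in \cite{BCDGL} finds, for each place separately, the probability that it splits, with an error term of square-root quality. It takes from \cite{BDFKLOW} the generating series for extensions with a splitting condition, their analytic continuation, and a Tauberian theorem. Uniformity in the place then requires the Lindel\"of bound, which is derived from an extremal function inequality of Carneiro and Vaaler. Related families have since been studied by Meisner~\cite{Mei}, by Lin~\cite{Lin}, who finds further lower order terms for characters of order $3$, $4$ and $6$, and by David, Florea and Lal\'in~\cite{DFL}, who reach a larger support in a thin subfamily. The last two papers also rely on the Lindel\"of bound.

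One could shorten that route with Littlewood's classical deduction of the Lindel\"of bound from the Riemann hypothesis. Our observation is that the splitting probabilities are not needed at all. By \eqref{eq:points}, any set of covers of density $O(g^{-3})$ can be discarded \emph{before} the trace is separated into the contributions of individual places. We may therefore assume that only $O(\log d)$ places ramify. A character sum over such covers is estimated by applying Weil's bound to each ramified place in turn. Each application loses a power of $d$, so the total loss is only $\exp(O(\log^2 d))$. What remains is the probability that a place ramifies, which is needed only to within $O(1/d)$ and is elementary.

The individual devices are known. The explicit formula is that of \cite{BCDGL}, and the Euler product in Theorem~\ref{thm:density} is the simplest of those in \cite{BDFKLOW}. Discarding integers with too many prime factors, and varying primes of prescribed sizes, are familiar steps in arithmetic statistics; see \cite{FK,Smi}. The recursion in Lemma~\ref{lem:distinct} is a form of Newton's identities and of the distinct coordinate sieve of Li and Wan~\cite{LW}, and the resulting inequality is close to those of \cite{GY,Tao} for elementary symmetric polynomials. Character sums over polynomials with a given number of prime factors are studied in more detail by Porritt~\cite{Por}. We have not seen these devices combined with \eqref{eq:points} to average traces.

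Theorem~\ref{thm:main} is proved in Section~\ref{sec:cyclic}, apart from one estimate which occupies Section~\ref{sec:error}. The paper \cite{BCDGL} also has a companion theorem on cubic non-Galois covers, stated in terms of the constants in a counting theorem of Zhao. Section~\ref{sec:cubic}, which the proof of Theorem~\ref{thm:main} does not use, records the short deduction from that count. We do not reprove the count itself. Throughout, $g$ is large, and implied constants may depend on $q$, $\ell$ and $f$.

\section{Cyclic $\ell$-covers}\label{sec:cyclic}

The letters $v,w$ denote places of $\F_q(X)$, including $\infty$, and $|v|=q^{\deg v}$. Let $P_w$ be the monic irreducible polynomial of a finite place $w$, and put $P_\infty=1$. Counting the points of $\PP^1(\F_{q^m})$ gives
\begin{equation}\label{eq:pnt}
  \sum_{\deg w\mid m}\deg w=q^m+1 .
\end{equation}
In particular there are at most $2q^m/m$ places of degree $m$.

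Fix a set $\Gamma$ of representatives for the $\ell$ classes of $\F_q^\times$ modulo $\ell$-th powers. By Kummer theory, each cyclic extension of degree $\ell$ is given by $Y^\ell=Q(X)$ for exactly $\ell-1$ polynomials $Q$ that are $\ell$-th power free and have leading coefficient in $\Gamma$. The ramified places are the prime factors of $Q$, together with $\infty$ if $\ell\nmid\deg Q$. By Riemann--Hurwitz, the genus is $g$ exactly when their degrees add up to $d$. So averaging over $\cH$ is the same as averaging over the set $\cQ$ of polynomials
\[
  Q=c\,P_{w_1}^{a_1}\cdots P_{w_k}^{a_k}
  \qquad(c\in\Gamma,\quad w_1,\dots,w_k\text{ distinct},\quad 1\le a_i<\ell)
\]
subject to
\begin{equation}\label{eq:family}
  \sum_{i=1}^k\deg w_i=d,\qquad \sum_{i=1}^k a_i\deg w_i\equiv0\pmod\ell .
\end{equation}
The congruence decides whether $\infty$ occurs, and with which exponent. Thus $Q$ determines $c$ and the set of pairs $(w_i,a_i)$, and the $w_i$ are exactly the ramified places. We write $\langle\,\cdot\,\rangle$ for the average over $\cQ$.

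\begin{theorem}\label{thm:density}
We have $\#\cQ\gg q^d$. Uniformly in $v$, the proportion of $Q\in\cQ$ unramified at $v$ is $\rho_v+O(1/d)$, where $\rho_v=(1+(\ell-1)|v|^{-1})^{-1}$.
\end{theorem}

\begin{proof}
Let $S$ be $\emptyset$ or $\{v\}$, and let $N_S$ count the $Q\in\cQ$ unramified on $S$. Detect the congruence in \eqref{eq:family} by averaging over the complex $\ell$-th roots of unity $\zeta$. As there are $\ell$ choices of $c$, the number $N_S$ is the coefficient of $u^d$ in $\sum_\zeta G_\zeta(u)$, where
\[
  G_\zeta(u)=\prod_{w\notin S}\Bigl(1+\sum_{a=1}^{\ell-1}(\zeta^au)^{\deg w}\Bigr).
\]
Put $H_\zeta(u)=G_\zeta(u)\prod_{a=1}^{\ell-1}(1-\zeta^aqu)=\sum_jh_{\zeta,j}u^j$. Since $1-qu=\prod_{w\ne\infty}(1-u^{\deg w})$, the series $H_\zeta$ is a product over $w$ of polynomials in $u^{\deg w}$ with constant term $1$, degree at most $\ell$ and bounded coefficients. Their linear terms vanish unless $w\in S\cup\{\infty\}$. Hence, uniformly in $S$,
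\[
  \sum_j|h_{\zeta,j}|\,q^{-2j/3}\ll\prod_w\bigl(1+O(|w|^{-4/3})\bigr)\ll1 .
\]
For $\zeta\ne1$ we have $G_\zeta(u)=H_\zeta(u)(1-qu)/(1-q^\ell u^\ell)$, whose coefficient of $u^d$ is therefore $O(q^d)$. Also $G_1(u)=H_1(u)/(1-qu)^{\ell-1}$. As $\ell\ge3$, it follows that
\[
  N_S=\sum_{j\le d}h_{1,j}\,q^{d-j}\binom{d-j+\ell-2}{\ell-2}+O(q^d)
  =\frac{q^dd^{\ell-2}}{(\ell-2)!}\Bigl(H_1(1/q)+O\Bigl(\frac1d\Bigr)\Bigr),
\]
because the binomial coefficient is $\frac{d^{\ell-2}}{(\ell-2)!}\bigl(1+O(\frac{j+1}d)\bigr)$. For $S=\emptyset$, the constant $H_1(1/q)$ is an absolutely convergent product of positive factors, so it is positive. Passing to $S=\{v\}$ multiplies it by $\rho_v$.
\end{proof}

Identify the group of $\ell$-th roots of unity in $\F_q$ with that in $\mathbb C$. For finite $v$, let $\chi_v(Q)\equiv Q^{(|v|-1)/\ell}\bmod P_v$ be the power residue symbol, a Dirichlet character of order $\ell$ modulo $P_v$. Put $\chi_\infty(Q)=c^{(q-1)/\ell}$ if $\ell\mid\deg Q$, and $\chi_\infty(Q)=0$ otherwise. In all cases $\chi_v(Q)=0$ exactly when $v$ is ramified.

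\begin{lemma}\label{lem:explicit}
If $C$ is the cover given by $Q\in\cQ$ and $n\ge1$, then $-\Tr\Theta_C^n=D_n(Q)+R_n(Q)$, where
\[
  D_n(Q)=\frac{\ell-1}{q^{n/2}}\sum_{\substack{\ell\deg v\mid n\\ v\text{ unramified}}}\deg v,
  \qquad
  R_n(Q)=\frac1{q^{n/2}}\sum_{\substack{\deg v\mid n\\ \ell\deg v\nmid n}}\deg v\sum_{j=1}^{\ell-1}\chi_v(Q)^j .
\]
Moreover $D_n(Q)\ll q^{-n/6}$ and $R_n(Q)\ll d$.
\end{lemma}

\begin{proof}
A place $v$ with $n=r\deg v$ accounts for $\deg v$ points $x\in\PP^1(\F_{q^n})$. If $v$ is ramified, one point of $C(\F_{q^n})$ lies over $x$. Otherwise there are $\ell$ such points if $Q(x)$ (or $c$, when $x=\infty$) is an $\ell$-th power in $\F_{q^n}$, that is, if $\chi_v(Q)^r=1$, and there are none if not. In every case the number is $1+\sum_{j=1}^{\ell-1}\chi_v(Q)^{jr}$. Sum over $x$, separate the terms with $\ell\mid r$, and compare with \eqref{eq:points}; this gives the identity. By \eqref{eq:pnt} we have $D_n(Q)\ll q^{n/\ell-n/2}\le q^{-n/6}$, and then $|R_n(Q)|\le2g+D_n(Q)\ll d$.
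\end{proof}

\begin{theorem}\label{thm:trace}
There is a constant $A$ such that, for $1\le n\le d-A(\log d)^2$,
\[
  \langle\Tr\Theta_C^n\rangle=-b_n+O\Bigl(\frac{q^{-n/6}}g+\frac1{g^2}\Bigr),
  \quad\text{where}\quad
  b_n=\frac{\ell-1}{q^{n/2}}\sum_{\ell\deg v\mid n}\rho_v\deg v .
\]
For all $n\ge1$ we have $b_n\ll q^{-n/6}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:density} and \eqref{eq:pnt} give $\langle D_n\rangle=b_n+O(q^{-n/6}/d)$ and $b_n\ll q^{-n/6}$. Proposition~\ref{prop:error} below gives $\langle R_n\rangle\ll d^{-2}$. Finally $d\asymp g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Haar measure on $\U(2g)$ is invariant under scalars of modulus one. So $\int\Tr U^n\dd U=0$ for $n\ge1$, and $\int W_f(U)\dd U=\hat f(0)$. If $n>6\log_qg$ then $b_n\ll1/g$, and the first assertion follows from Theorem~\ref{thm:trace}.

For the second, let $\supp\hat f\subset[-\alpha,\alpha]$ with $\alpha(\ell-1)<1$. Only the terms with $n\le2\alpha g\le\alpha(\ell-1)d$ contribute to \eqref{eq:W}. Theorem~\ref{thm:trace} applies to all of them, and its error terms add up to $O(1/g)$. Since $\hat f(n/2g)=\hat f(0)+O(n/g)$ for every $n$, and $\sum_n n|b_n|$ converges,
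\begin{equation}\label{eq:sum}
\begin{split}
  \langle W_f(\Theta_C)\rangle-\int W_f(U)\dd U
  &=-\frac1g\sum_{n\ge1}\hat f\Bigl(\frac n{2g}\Bigr)b_n+O\Bigl(\frac1{g^2}\Bigr)\\
  &=-\frac{\hat f(0)}g\sum_{n\ge1}b_n+O\Bigl(\frac1{g^2}\Bigr).
\end{split}
\end{equation}
Summing a geometric series for each $v$ gives
\[
  \sum_{n\ge1}b_n=(\ell-1)\sum_v\frac{\rho_v\deg v}{|v|^{\ell/2}-1}.\qedhere
\]
\end{proof}

\section{Cubic non-Galois covers}\label{sec:cubic}

Let $E_3(g)$ be the family of non-Galois cubic extensions of $\F_q(X)$ of genus $g$. Theorem 1.4 of \cite{BCDGL} is formulated in terms of the constants $\delta,B>0$ in the following count, attributed there to Zhao~\cite{Zhao}. The proportions of $E_3(g)$ in which $v$ is totally split, partially split, inert, partially ramified and totally ramified are, respectively,
\begin{equation}\label{eq:zhao}
  \frac{|v|^2}{1+|v|+|v|^2}\cdot\Bigl(\frac16,\ \frac12,\ \frac13,\ \frac1{|v|},\ \frac1{|v|^2}\Bigr)
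  +O\bigl(q^{-\delta g}|v|^B\bigr).
\end{equation}
We take \eqref{eq:zhao} as a hypothesis. As is implicit in \cite{BCDGL}, we suppose $\delta\le2B+1$, so that only powers $n\le2g$ occur below. Let $\eta_r$ and $\tau_r$ be the indicators of $2\mid r$ and $3\mid r$. Then $\int_{\USp(2g)}\Tr U^n\dd U=-\eta_n$ for $1\le n\le2g$; see \cite{DS,Rud}.

\begin{theorem}\label{thm:cubic}
Assume \eqref{eq:zhao}. For $6\log_qg<n\le(\delta g-\log_qg)/(B+\frac12)$,
\[
  \langle\Tr\Theta_C^n\rangle_{E_3(g)}=\int_{\USp(2g)}\Tr U^n\dd U+O\Bigl(\frac1g\Bigr).
\]
If $f$ is an even Schwartz function and $\supp\hat f\subset\bigl(-\frac\delta{2B+1},\frac\delta{2B+1}\bigr)$, then
\[
  \langle W_f(\Theta_C)\rangle_{E_3(g)}=\int_{\USp(2g)}W_f(U)\dd U-\frac{\hat f(0)}g\,\kappa+O\Bigl(\frac1{g^2}\Bigr),
\]
where
\[
  \kappa=\frac1{q-1}+\sum_v\frac{\deg v}{1+|v|+|v|^2}
  \Bigl(\frac{|v|^2}{|v|^{3/2}-1}+\frac{|v|}{|v|^{1/2}-1}-\frac{|v|+1}{|v|-1}\Bigr).
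\]
\end{theorem}

\begin{proof}
Let $n=r\deg v$. In the five cases of \eqref{eq:zhao}, a point of $\PP^1(\F_{q^n})$ belonging to $v$ has $3$, $1+2\eta_r$, $3\tau_r$, $2$ and $1$ preimages in $C(\F_{q^n})$. The average number is thus $1+\eta_r+e(v,r)+O(q^{-\delta g}|v|^B)$, where
\[
  e(v,r)=\frac{\tau_r|v|^2+|v|-\eta_r(|v|+1)}{1+|v|+|v|^2}\ll\tau_r+\frac1{|v|}.
\]
Put $\beta_n=q^{-n/2}\bigl(\eta_n+\sum_{\deg v\mid n}e(v,n/\deg v)\deg v\bigr)$. By \eqref{eq:points} and \eqref{eq:pnt}, we have $\beta_n\ll q^{-n/6}$ and
\begin{equation}\label{eq:cubic}
  \langle\Tr\Theta_C^n\rangle_{E_3(g)}=-\eta_n-\beta_n+O\bigl(q^{(B+1/2)n-\delta g}\bigr).
\end{equation}
This gives the first assertion. When $n/2g\in\supp\hat f$, the error in \eqref{eq:cubic} is exponentially small in $g$. So \eqref{eq:sum} holds for $\USp(2g)$ with $\beta_n$ in place of $b_n$, and summing geometric series gives $\sum_n\beta_n=\kappa$.
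\end{proof}

The upper limit for $n$ printed in \cite{BCDGL} is $\delta g/(B+\frac12)$. The estimate proved there has the same error term as \eqref{eq:cubic}, so it too requires subtracting $\log_qg$ from $\delta g$, or else decreasing $\delta$ by an arbitrarily small amount.

\section{Error terms without the Lindel\"of bound}\label{sec:error}

We return to cyclic covers and bound $\langle R_n\rangle$. Weil's theorem \cite{Weil} (see also \cite[Chapters 4 and 9]{Ros}) says that if $\psi$ is a nontrivial Dirichlet character modulo $P_v$, then $\prod_{w\ne\infty}(1-\psi(P_w)u^{\deg w})^{-1}$ is a polynomial of degree less than $\deg v$ whose inverse roots have modulus at most $\sqrt q$. Comparing coefficients in its logarithmic derivative gives the usual bound
\begin{equation}\label{eq:weil}
  \Bigl|\sum_{\deg w=m}\psi(P_w)\Bigr|\le(\deg v+2)\,q^{m/2}.
\end{equation}
Indeed, the inverse roots contribute at most $(\deg v-1)q^{m/2}$, the proper prime powers at most $2q^{m/2}$, and the place $\infty$ at most $1$.

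The next lemma lets us multiply such bounds even though the ramified places must be distinct.

\begin{lemma}\label{lem:distinct}
Let $\phi_1,\dots,\phi_k$ be complex functions on a finite set, each satisfying $|\sum_w\phi_i(w)|\le1$ and $\sum_w|\phi_i(w)|^2\le1$. Then
\[
  T(\phi_1,\dots,\phi_k):=\sum_{w_1,\dots,w_k\text{ distinct}}\phi_1(w_1)\cdots\phi_k(w_k)
\]
has modulus at most $k!$.
\end{lemma}

\begin{proof}
The case $k=1$ is given. For $k\ge2$, let $w_k$ run freely and subtract the terms with $w_k=w_i$:
\[
  T(\phi_1,\dots,\phi_k)=T(\phi_1,\dots,\phi_{k-1})\sum_w\phi_k(w)
  -\sum_{i<k}T(\phi_1,\dots,\phi_i\phi_k,\dots,\phi_{k-1}).
\]
By Cauchy--Schwarz, $\sum_w|\phi_i(w)\phi_k(w)|\le1$, so $\phi_i\phi_k$ satisfies both hypotheses. By induction, each of the $k$ terms on the right has modulus at most $(k-1)!$.
\end{proof}

\begin{proposition}\label{prop:error}
There is a constant $A$ such that $\langle R_n\rangle\ll d^{-2}$ for $1\le n\le d-A(\log d)^2$.
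\end{proposition}

\begin{proof}
Let $\cQ_k$ be the set of $Q\in\cQ$ with exactly $k$ ramified places.

\emph{Few ramified places.} Let $\psi=\chi_v^j$ with $\deg v\le d$ and $1\le j<\ell$. We claim that
\begin{equation}\label{eq:few}
  \Bigl|\sum_{Q\in\cQ_k}\psi(Q)\Bigr|\le\ell\,(2\ell d^2)^k\,q^{d/2}.
\end{equation}
If $v=\infty$, the sum over $c$ already vanishes, so let $v$ be finite. Order the ramified places, which counts each $Q$ exactly $k!$ times. Fix $c$, the degrees $m_i=\deg w_i$ and the exponents $a_i$; there are at most $\ell(\ell d)^k$ choices. The conditions \eqref{eq:family} involve only these data, so the $w_i$ now run over all tuples of distinct places of degrees $m_i$. Put
\[
  \phi_i(w)=\frac{\psi(P_w)^{a_i}}{2d\,q^{m_i/2}}\quad\text{if }\deg w=m_i,
  \qquad \phi_i(w)=0\quad\text{otherwise}.
\]
As $\ell$ is prime, $\psi^{a_i}$ is nontrivial. So $\phi_i$ satisfies the two hypotheses of Lemma~\ref{lem:distinct}, by \eqref{eq:weil} and \eqref{eq:pnt} respectively. Since $\sum_im_i=d$, each choice of data contributes at most $k!\,(2d)^kq^{d/2}$ in modulus, and \eqref{eq:few} follows. Inserting it in the definition of $R_n$ and using \eqref{eq:pnt}, we obtain, for $n\le d$,
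\begin{equation}\label{eq:fewR}
  \sum_{Q\in\cQ_k}R_n(Q)\ll(2\ell d^2)^k\,q^{(n+d)/2}.
\end{equation}

\emph{Many ramified places.} Each $Q\in\cQ_k$ has $\prod_i|w_i|=q^d$, so
\begin{equation}\label{eq:many}
  q^{-d}\sum_k2^k\,\#\cQ_k
  \le\ell\prod_{\deg w\le d}\Bigl(1+\frac{2\ell}{|w|}\Bigr)
  \le\ell\exp\Bigl(\sum_{m\le d}\frac{4\ell}m\Bigr)\ll d^{4\ell}.
\end{equation}

Now take $K=\lceil(4\ell+3)\log_2d\rceil$. By \eqref{eq:many}, only $O(q^dd^{-3})$ elements of $\cQ$ have more than $K$ ramified places. For these we use the bound $R_n(Q)\ll d$ of Lemma~\ref{lem:explicit}, and for the others we use \eqref{eq:fewR}. Since $\#\cQ\gg q^d$ by Theorem~\ref{thm:density},
\[
  \langle R_n\rangle\ll d^{-2}+(2\ell d^2)^K\,q^{(n-d)/2}.
\]
Here $(2\ell d^2)^K=\exp(O(\log^2d))$. The second term is therefore at most $d^{-2}$ when $d-n\ge A(\log d)^2$ and $A$ is large enough in terms of $q$ and $\ell$.
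\end{proof}

\begin{thebibliography}{BDF+16}

\bibitem[BCD+18]{BCDGL}
A.~Bucur, E.~Costa, C.~David, J.~Guerreiro, and D.~Lowry-Duda.
\newblock Traces, high powers and one level density for families of curves over finite fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 165:225--248, 2018.
\newblock Theorem numbers refer to {\tt arXiv:1610.00164}.

\bibitem[BDF+16]{BDFKLOW}
A.~Bucur, C.~David, B.~Feigon, N.~Kaplan, M.~Lal\'in, E.~Ozman, and M.~M. Wood.
\newblock The distribution of $\F_q$-points on cyclic $\ell$-covers of genus $g$.
\newblock {\em Int. Math. Res. Not.}, no.~14:4297--4340, 2016.

\bibitem[Chi15]{Chi}
I.~J. Chinis.
\newblock Traces of high powers of the Frobenius class in the moduli space of hyperelliptic curves.
\newblock {\tt arXiv:1510.06350}, 2015.

\bibitem[DFL25]{DFL}
C.~David, A.~Florea, and M.~Lal\'in.
\newblock Nonvanishing of $L$-functions associated to fixed order characters over function fields.
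\newblock {\tt arXiv:2506.07815}, 2025.

\bibitem[DS94]{DS}
P.~Diaconis and M.~Shahshahani.
\newblock On the eigenvalues of random matrices.
\newblock {\em J. Appl. Probab.}, 31A:49--62, 1994.

\bibitem[FK07]{FK}
\'E.~Fouvry and J.~Kl\"uners.
\newblock On the 4-rank of class groups of quadratic number fields.
\newblock {\em Invent. Math.}, 167:455--513, 2007.

\bibitem[GY14]{GY}
P.~Gopalan and A.~Yehudayoff.
\newblock Inequalities and tail bounds for elementary symmetric polynomial with applications.
\newblock {\tt arXiv:1402.3543}, 2014.

\bibitem[KS99]{KS}
N.~M. Katz and P.~Sarnak.
\newblock {\em Random matrices, Frobenius eigenvalues, and monodromy}.
\newblock Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[LW10]{LW}
J.~Li and D.~Wan.
\newblock A new sieve for distinct coordinate counting.
\newblock {\em Sci. China Math.}, 53(9):2351--2362, 2010.

\bibitem[Lin22]{Lin}
H.~Lin.
\newblock One-level density of zeros of Dirichlet $L$-functions over function fields.
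\newblock {\tt arXiv:2211.00076}, 2022.

\bibitem[Mei20]{Mei}
P.~Meisner.
\newblock Lower order terms for expected value of traces of Frobenius of a family of cyclic covers of $\PP^1_{\F_q}$ and one-level densities.
\newblock {\tt arXiv:2006.16886}, 2020.

\bibitem[Por20]{Por}
S.~Porritt.
\newblock Character sums over products of prime polynomials.
\newblock {\tt arXiv:2003.12002}, 2020.

\bibitem[Ros02]{Ros}
M.~Rosen.
\newblock {\em Number theory in function fields}.
\newblock Grad. Texts in Math. 210, Springer, 2002.

\bibitem[Rud10]{Rud}
Z.~Rudnick.
\newblock Traces of high powers of the Frobenius class in the hyperelliptic ensemble.
\newblock {\em Acta Arith.}, 143(1):81--99, 2010.

\bibitem[Smi17]{Smi}
A.~Smith.
\newblock $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture.
\newblock {\tt arXiv:1702.02325}, 2017.

\bibitem[Tao23]{Tao}
T.~Tao.
\newblock A Maclaurin type inequality.
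\newblock {\tt arXiv:2310.05328}, 2023.

\bibitem[Wei48]{Weil}
A.~Weil.
\newblock {\em Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}.
\newblock Hermann, Paris, 1948.

\bibitem[Zha]{Zhao}
Y.~Zhao.
\newblock On sieve methods for varieties over finite fields.
\newblock Preprint.

\end{thebibliography}

\end{document}
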